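\documentclass[12pt]{article}
\usepackage{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[linktoc=page]{hyperref}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\nil}{\mathfrak{n}}
\newcommand{\Sy}{\mathfrak{S}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\ad}{ad}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{goal}[thm]{Goal}
\newtheorem{question}[thm]{Question}

\title{Homology of free nilpotent Lie algebras and partitions with bounded blocks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study which weights occur in the rational homology of free $k$-step nilpotent Lie algebras. Equivalently, we ask in which degrees the poset of set partitions with blocks of size at most $k$ has rational homology. For $k=2$, where the poset is the face poset of the matching complex, the answer is a theorem of Bouc and of J\'ozefiak--Weyman.

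For $k=3$ and all $k\geq 5$ we answer the question exactly in every sufficiently large degree: the weights of $H_i$ fill the interval from $(\lfloor k/2\rfloor+1)i$ to $k(i-1)+1$, with one more weight at the bottom when $k$ is even. For $k=4$ we obtain the same range up to a sublinear error. The main tool is a Bochner inequality whose constants do not depend on the number of generators.
\end{abstract}

\tableofcontents

\section{Introduction}
One chain complex computes the rational homology of free nilpotent Lie algebras, of free nilpotent groups, and of the posets obtained from the partition lattice by bounding the size of the blocks. In nilpotency class two its Laplacian can be diagonalized, and its homology is completely understood. In higher class no such calculation is available, and even the location of the homology has been unknown. This paper locates it, using estimates on the Laplacian in place of its spectrum.

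\subsection{Weights of free nilpotent Lie algebras}
Let $V$ be a finite-dimensional $\Q$-vector space and $L=\bigoplus_{j\geq1}L_j$ the free Lie algebra on $V$. For $k\geq 2$ the free $k$-step nilpotent Lie algebra is
\[
\nil=\nil_k(V)=L/L_{>k}.
\]
The grading of $L$ splits $H_i(\nil)$ into \emph{weight} spaces $H_i(\nil)_w$. By Nomizu's theorem \cite{Nom54}, $H_*(\nil)$ is also the rational homology of the free nilpotent group of class $k$ and rank $\dim V$. Put
\[
W_k(i)=\{\,w : H_i(\nil_k(V))_w\neq0 \text{ for some } V\,\}.
\]

\begin{goal}\label{goal}
Determine the sets $W_k(i)$.
\end{goal}

Hopf's formula gives $W_k(2)=\{k+1\}$, and Igusa--Orr \cite{IO01} showed that $W_k(3)=\{k+2,\ldots,2k+1\}$. In class two, \cite{JW88,Sig96} give
\begin{equation}\label{eq:class2}
W_2(i)=\{\,2i-d : d\geq1,\ d(d+1)\leq 2i\,\}.
\end{equation}
To state our result, write throughout
\[
m=\lfloor k/2\rfloor,\qquad \delta_k=\begin{cases}1&k\text{ even}\\0&k\text{ odd,}\end{cases}
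\]
and for $i\geq2$ let
\[
I_k(i)=\{\,w\in\mathbb{Z} : (m+1)i-\delta_k\leq w\leq k(i-1)+1\,\}.
\]

\begin{thm}[\textbf{Range of weights}]\label{thm:main}
Fix $k\geq2$.
\begin{enumerate}
\item For every $i\geq2$ we have $I_k(i)\subseteq W_k(i)$ and $\max W_k(i)=k(i-1)+1$. All weights in $I_k(i)$ occur as soon as $\dim V\geq i+1$.
\item If $k\neq2,4$, then $W_k(i)=I_k(i)$ for all sufficiently large $i$. If $k$ is odd, this also holds for every even $i\geq 2$.
\item There is a constant $C$, depending only on $k$, such that for all $i$
\[
\min W_k(i)\geq (m+1)i-C\,i^{\,1-2^{-m}}.
\]
\end{enumerate}
\end{thm}

In particular, for every $k$ the limit points of the ratios $w/i$, with $w\in W_k(i)$ and $i\to\infty$, are exactly the points of the interval $[\lfloor k/2\rfloor+1,\,k]$.

\begin{rmk}
The lower end of $I_k(i)$ is the least total degree of $i$ homogeneous elements of $\nil$ whose brackets all vanish for degree reasons. By \eqref{eq:class2}, part (2) is false for $k=2$, and there the exponent in part (3) is optimal. The result of Igusa--Orr shows that part (2) cannot hold for all $i$. We do not obtain the exact lower end for $k=4$; see \S\ref{sec:questions}.
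\end{rmk}

\subsection{Partitions with bounded blocks}
For $n>k$ let $\Pi_{n,\leq k}$ be the poset of partitions of $\{1,\ldots,n\}$ whose blocks have size at most $k$, ordered by refinement, with the discrete partition removed. It is homotopy equivalent to the simplicial complex of graphs on $n$ vertices all of whose components have at most $k$ vertices. For $k=2$ this is the matching complex, whose rational homology was computed by Bouc \cite{Bou92}. Through the dictionary recalled in \S\ref{sec:poset}, Theorem \ref{thm:main} becomes the following.

\begin{cor}[\textbf{Degrees of nonzero homology}]\label{cor:poset}
Let $k=3$ or $k\geq5$. For all sufficiently large $n$,
\[
\tilde H_d(\Pi_{n,\leq k};\Q)\neq0\quad\Longleftrightarrow\quad n-1-\frac{n+\delta_k}{m+1}\;\leq\; d\;\leq\; n-2-\frac{n-1}{k}.
\]
For $k=4$ the homology is nonzero in this range of degrees, and it vanishes above the range and in degrees less than $\frac{2}{3}n-Cn^{3/4}$.
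\end{cor}

The standard connectivity bound for these complexes is asymptotic to $\frac{k-1}{k+1}n$. For odd $k$ the rational homology starts within a bounded distance of it. For even $k$ it starts only near $\frac{k}{k+2}n$, so all integral homology in the linear range in between is finite.

\subsection{Outline of the argument}
The classes in part (1) are found in \S\ref{sec:classes}, inside one multigraded summand of the Chevalley--Eilenberg complex, where the problem reduces to the Clebsch--Gordan rule.

The substance of the theorem is the vanishing. A chain of low weight must contain factors of small degree. In \S\ref{sec:bochner} we show that a harmonic chain of degree $i$ contains only $O(i)$ pairs of factors with nonzero bracket, in a suitable $L^2$ sense and uniformly in $V$. Since the bracket $\Lambda^2L_a\to L_{2a}$ is injective, factors of degree at most $m$ are then rare, and part (3) follows. Most factors of a low weight harmonic chain therefore have degree $m+1$. In \S\ref{sec:sharp} we use these to exclude the remaining weights, after adapting the inner product.

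\subsection{Relations to previous work}
The class two computation of Bouc \cite{Bou92}, J\'ozefiak--Weyman \cite{JW88} and Sigg \cite{Sig96} is also a case of Kostant's theorem \cite{Kos61}. Laplacians are used in this setting by Sigg, Getzler \cite{Get99} and Dong--Wachs \cite{DW02}. In higher class, Tirao \cite{Tir02} computed examples with few generators, and Church--Farb \cite{CF13} proved representation stability in $V$.

The posets $\Pi_{n,\leq k}$ were studied by Sundaram \cite{Sun01}, who showed that they are wedges of spheres when $n\leq2k+2$ and when $n=3k+2$. General bounds for the corresponding graph complexes are in Jonsson's book \cite[Ch.~18]{Jon08}. We claim no novelty for the elementary bounds of \S\ref{sec:apriori}, the second of which is a Lie analogue of a consequence of Gruenberg's resolution \cite{Gru60}. To our knowledge, Goal \ref{goal} was open for each $k\geq3$, even asymptotically in $i$.

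The identity in Lemma \ref{lem:bochner} is a formal consequence of the anticommutation relations. Identities of this type underlie the vanishing theorems of Garland \cite{Gar73} and Fishel--Grojnowski--Teleman \cite{FGT08}. Rescaling a differential to localize its harmonic forms is an idea of Witten \cite{Wit82}. What is specific to this paper is the choice of scalings and the resulting estimates, which are independent of the rank.

\section{Preliminaries}
\subsection{Polynomial functors and uniformity}\label{sec:uniform}
The functor $V\mapsto H_i(\nil_k(V))_w$ is homogeneous polynomial of degree $w$. It is therefore nonzero if and only if its multilinear part at $V=\Q^w$ is nonzero \cite[Appendix I.A]{Mac95}.

For our estimates we extend scalars to $\R$ and give $V$ an inner product. The \emph{standard} inner product on $L_j\subseteq V^{\otimes j}$ is the restricted one. By Schur--Weyl duality there is an orthogonal decomposition $V^{\otimes j}=\bigoplus_{\lambda\vdash j}\mathbb{S}_\lambda(V)\otimes\chi_\lambda$. Call a subspace \emph{natural} if it has the form $\bigoplus\mathbb{S}_\lambda(V)\otimes U_\lambda$ with $U_\lambda\subseteq\chi_\lambda$ independent of $V$. Equivalently, it is the image of a fixed element of $\R[\Sy_j]$. The space $L_j$ is natural, as are tensor products, exterior powers, brackets, sums and orthogonal complements of natural subspaces.

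Only finitely many $\lambda$ are involved, which has two consequences. If $f\in\R[\Sy_j]$ is injective on a natural subspace for all $V$, then it is bounded below on that subspace by a positive constant independent of $V$. The projections attached to a direct sum of natural subspaces have norms bounded independently of $V$.

We use three classical facts about free Lie algebras, all found in \cite{Reu93}.
\begin{itemize}
\item (Lazard) If $V$ has basis $v_0,\ldots,v_p$, the elements $(\ad v_0)^{s-1}v_j$ with $j,s\geq1$ freely generate a free Lie subalgebra.
\item (Shirshov--Witt) A graded subalgebra of $L$ is free on homogeneous generators.
\item (Klyachko \cite{Kly74}) Let $c$ be the cyclic shift on $V^{\otimes b}$. Over $\mathbb{C}$ there is a projection $\kappa$ onto $L_b$ with $\kappa\circ c=\zeta\kappa$, where $\zeta$ is a primitive $b$-th root of unity.
\end{itemize}
The last fact implies that no nonzero $y\in L_b$ is fixed by a nontrivial power $c^r$, since that would give $y=\kappa y=\kappa c^ry=\zeta^ry$.

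\subsection{The Chevalley--Eilenberg complex and the partition poset}\label{sec:poset}
We compute $H_*(\nil)$ from the complex $(\Lambda^*\nil,\partial)$, normalized by $\partial(y\wedge y')=[y,y']$.

Filter the reduced cochains of $\Pi_{n,\leq k}$ by the rank of the top element of a chain. A partition with $i$ blocks contributes to the first page only in degree $n-i-1$. Its contribution is, up to signs, the tensor product of the multilinear parts of the free Lie algebras on its blocks. The differential merges two blocks by the bracket; see \cite{Wac98} for these identifications. This page is the multilinear part of $\Lambda^*\nil_k(\Q^n)$, and it is concentrated in one row. Hence
\[
\tilde H_d(\Pi_{n,\leq k};\Q)\neq0\quad\Longleftrightarrow\quad n\in W_k(n-d-1).
\]
Chains of degree $i$ and weight $n$ exist only for $n/k\leq i\leq n$. So $i$ is large whenever $n$ is, and Corollary \ref{cor:poset} follows from Theorem \ref{thm:main}.

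\subsection{Two elementary bounds}\label{sec:apriori}
\begin{prop}\label{prop:apriori}
Let $i\geq 1$ and $w\in W_k(i)$, and write $i=2p+j$ with $j\in\{0,1\}$. Then
\[
(k+1)p+j\leq w\leq k(i-1)+1.
\]
\end{prop}
\begin{proof}
Suppose $r=ki-w\leq k-2$. In a nonzero wedge $y_1\wedge\cdots\wedge y_i$ of homogeneous elements of total weight $w$, each factor has degree at least $k-r\geq2$. Any two factors have total degree at least $2k-r\geq k+2$. We show that the wedge is a boundary by induction on the least degree of a factor, say that of $y_1$. We may assume $y_1=[v,y']$ with $v\in V$. All brackets among $y',y_2,\ldots,y_i$ vanish for degree reasons, so
\[
\partial(v\wedge y'\wedge y_2\wedge\cdots\wedge y_i)=y_1\wedge\cdots\wedge y_i+\sum_{l\geq2}\pm\, y'\wedge y_2\wedge\cdots\wedge[v,y_l]\wedge\cdots\wedge y_i .
\]
Each term of the sum is zero or has a factor of smaller degree. This proves the upper bound.

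For the lower bound let $K=L_{>k}$. The dg Lie algebra $L\oplus K[1]$, whose differential is the inclusion, is quasi-isomorphic to $\nil$. Its Chevalley--Eilenberg complex is $\Lambda L\otimes\Sym K$, with $K$ in degree two. Filtering by the symmetric degree gives a spectral sequence with terms $H_j(L;\Sym^pK)$ in total degree $2p+j$. As $L$ is free, these vanish for $j\geq2$. For $j=0$ and $j=1$ they are subquotients of $\Sym^pK$ and $V\otimes\Sym^pK$ respectively.
\end{proof}

For odd $k$ and even $i$ the lower bound reads $w\geq(m+1)i$. So the second sentence of Theorem \ref{thm:main}(2) will follow from part (1).

\section{Construction of homology classes}\label{sec:classes}
Let $V$ have basis $v_0,\ldots,v_p$ and put $v_{j,s}=(\ad v_0)^{s-1}v_j\in L_s$. Consider the direct summand of $\Lambda^*\nil$ which is linear in each of $v_1,\ldots,v_p$ and has arbitrary degree in $v_0$. Let $M$ be the span of the \emph{monomials}
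\[
v_{1,s_1}\wedge\cdots\wedge v_{p,s_p},\qquad 1\leq s_j\leq k,
\]
graded by the weight $\sum s_j$. Let $U$ be the action of $\ad v_0$ on $M$. It raises each $s_j$ by one in turn and adds the results.

The multiples of $v_0$ are the only elements of $\nil$ not involving $v_1,\ldots,v_p$. Our summand therefore vanishes above degree $p+1$, and in degree $p+1$ it equals $v_0\wedge M$. For $z\in M$ we have
\[
\partial(v_0\wedge z)=Uz-v_0\wedge\partial z .
\]
By Lazard elimination the brackets $[v_{j,s},v_{l,t}]$ with $j<l$ and $s+t\leq k$ are linearly independent in $\nil$. Hence $Z=\ker(\partial|_M)$ is spanned by the monomials with $s_j+s_l>k$ for all $j\neq l$. It is stable under $U$, and the displayed formula gives injections
\begin{equation}\label{eq:inj}
v_0\wedge\ker(U|_Z)\hookrightarrow H_{p+1}(\nil),\qquad Z/UZ\hookrightarrow H_p(\nil).
\end{equation}

\begin{lem}\label{lem:CG}
Let $B\subseteq M$ be spanned by the monomials with $h\leq s_j\leq k$ for all $j$, and put $\mu=(h+k)/2$. Then $U\colon B_w\to B_{w+1}$ is injective for $w<\mu p$. If $p\geq2$, then $\ker(U|_B)$ is nonzero in every weight $\mu p\leq w\leq kp$, and $B/UB$ is nonzero in every weight $hp\leq w\leq\mu p$.
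\end{lem}
\begin{proof}
Let $S^c$ be the irreducible $\mathfrak{sl}_2$-module of highest weight $c=k-h$. Then $B\cong(S^c)^{\otimes p}$, with $U$ as the raising operator and $B_w$ as the eigenspace of eigenvalue $2(w-\mu p)$. This gives the first claim.

For the others it suffices that every $S^\lambda$ with $0\leq\lambda\leq cp$ and $\lambda\equiv cp \pmod 2$ occurs in $(S^c)^{\otimes p}$. For $p=2$ this is the Clebsch--Gordan rule. The general case follows by induction from $S^\lambda\subseteq S^{|\lambda-c|}\otimes S^c$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(1)]
The upper bound is in Proposition \ref{prop:apriori}. Let $w\in I_k(i)$. Take $h=m+1$ in Lemma \ref{lem:CG}, so that $\mu=(m+1+k)/2$ and $B\subseteq Z$. If $i=2$ then $w=k+1$, and $v_0\wedge v_{1,k}$ is a nonzero class by \eqref{eq:inj}. For $i\geq3$ there are three cases.

If $w\geq\mu(i-1)+1$, take $p=i-1$. The kernel of $U|_B$ is nonzero in weight $w-1$, and \eqref{eq:inj} applies.

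If $(m+1)i\leq w<\mu(i-1)+1$, take $p=i$. Then $(B/UB)_w\neq0$. By the snake lemma this space injects into $Z/UZ$, provided that $U$ is injective on $(Z/B)_{w-1}$. A monomial in $Z$ but not in $B$ has exactly one index $s_j=s\leq m$, and its other indices lie in $[k+1-s,k]$. Filter $Z/B$ by $s$. The graded pieces are sums of modules as in Lemma \ref{lem:CG}, with $p-1$ factors and $h=k+1-s\geq m+1$, shifted up in weight by $s$. Since $w-1<\mu(p-1)$, the operator $U$ is injective on each of them in weight $w-1$.

Finally, if $k$ is even and $w=(m+1)i-1$, take $p=i$. The lowest weight of $Z$ is $w$, attained by the indices $(m,m+1,\ldots,m+1)$. So $(Z/UZ)_w\neq0$.
\end{proof}

\section{A Bochner inequality}\label{sec:bochner}
From now on we work over $\R$. Given an inner product on $\nil$ for which the $L_j$ are orthogonal, every homology class has a \emph{harmonic} representative, that is, one killed by $\partial$ and $\partial^*$.

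\subsection{The Laplacian}
Choose a homogeneous orthonormal basis $(e_u)$ of $\nil$ and write $[e_u,e_v]=\sum_zc_{uv}^ze_z$. Let $\varepsilon_u$ be exterior multiplication by $e_u$, and $\iota_u$ its adjoint. Define
\[
\omega_z=\tfrac12\sum_{u,v}c_{uv}^z\,\iota_v\iota_u,\qquad
\rho_u=\sum_{v,z}c_{uv}^z\,\varepsilon_z\iota_v,\qquad
\gamma_{uv}=\sum_zc_{uv}^z\,\iota_z,
\]
so that $\partial=\sum_z\varepsilon_z\omega_z$. These give three nonnegative operators
\[
Q=\sum_z\omega_z^*\omega_z,\qquad R=\sum_u\rho_u\rho_u^*,\qquad G=\tfrac12\sum_{u,v}\gamma_{uv}^*\gamma_{uv}.
\]
We abbreviate $\langle Q\psi,\psi\rangle$ to $Q(\psi)$, and similarly for other operators. If $\beta\colon\nil\otimes\nil\to\nil$ denotes the bracket, then $G$ is the extension to a derivation of $\Lambda^*\nil$ of the operator $g=\frac12\beta\beta^*$ on $\nil$.

\begin{lem}[\textbf{Bochner identity}]\label{lem:bochner}
For any constants $c_{uv}^z=-c_{vu}^z$, whether or not they satisfy the Jacobi identity,
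\[
\partial^*\partial+\partial\partial^*=Q+R-G.
\]
In particular $Q(\psi)\leq G(\psi)$ for harmonic $\psi$.
\end{lem}
\begin{proof}
The operators $\omega_y$ commute with the $\iota_z$, and the $\omega_z^*$ commute with the $\varepsilon_y$. Using $\iota_z\varepsilon_y=\delta_{yz}-\varepsilon_y\iota_z$ we obtain
\[
\partial^*\partial+\partial\partial^*=Q+\sum_{y,z}\varepsilon_y[\omega_y,\omega_z^*]\iota_z .
\]
From $[\iota_u,\omega_z^*]=\sum_vc_{uv}^z\varepsilon_v$ it follows that
\[
[\omega_y,\omega_z^*]=\tfrac12\sum_{u,v}c_{uv}^yc_{uv}^z-\sum_{u,v,v'}c_{uv}^yc_{uv'}^z\,\varepsilon_{v'}\iota_v .
\]
So the Laplacian equals $Q+G-S$, where $S=\sum c_{uv}^yc_{uv'}^z\,\varepsilon_y\varepsilon_{v'}\iota_v\iota_z$. On the other hand $R=\sum c_{uv}^yc_{uv'}^z\,\varepsilon_y\iota_v\varepsilon_{v'}\iota_z=2G-S$.
\end{proof}

\subsection{Profiles}
\begin{defi}
A \emph{profile} is a sequence $\nu=(\nu_1,\ldots,\nu_k)$ of nonnegative integers. It indexes the orthogonal summand $\Lambda_\nu=\bigotimes_j\Lambda^{\nu_j}L_j$ of $\Lambda^*\nil$. We write $\sigma+a+b$ for the profile obtained from $\sigma$ by adding factors of degrees $a$ and $b$.

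A unit chain $\psi$ defines a probability distribution $\Pr(\nu)=\|\psi_\nu\|^2$ on profiles, with expectation $\E$.
\end{defi}

Let $s(\nu)=\nu_1+\cdots+\nu_m$. For a profile of degree $i$ and weight $w$,
\begin{equation}\label{eq:excess}
w-(m+1)i=\sum_j(j-m-1)\nu_j\;\geq\;\sum_{j>m+1}\nu_j-m\,s(\nu).
\end{equation}
Consequently, if $w\leq(m+1)i$ then
\begin{equation}\label{eq:few}
\sum_{j>m+1}\nu_j\leq m\,s(\nu)\qquad\text{and}\qquad i-\nu_{m+1}\leq(m+1)s(\nu).
\end{equation}

For a unit chain $\psi$, let $D_{ab,\sigma}$ be the component in $L_a\otimes L_b\otimes\Lambda_\sigma$ of $\sum_{u,v}e_u\otimes e_v\otimes\iota_v\iota_u\psi$. With $\nu=\sigma+a+b$,
\begin{equation}\label{eq:D}
\|D_{ab,\sigma}\|^2=\begin{cases}\nu_a\nu_b\Pr(\nu)&a\neq b\\ \nu_a(\nu_a-1)\Pr(\nu)&a=b.\end{cases}
\end{equation}
The tensor $D_{aa,\sigma}$ is alternating in its first two factors. For $a\neq b$, the tensor $D_{ab,\sigma}$ is alternating in all $\nu_b$ of its factors from $L_b$.

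Write $\beta_{ab}$ for the bracket on $L_a\otimes L_b$. The component of $\sum_ze_z\otimes\omega_z\psi$ in $L_j\otimes\Lambda_\sigma$ is
\begin{equation}\label{eq:Omega}
\Omega_{j,\sigma}=\sum_{a<b,\ a+b=j}\beta_{ab}D_{ab,\sigma}+\tfrac12\beta_{\frac j2\frac j2}D_{\frac j2\frac j2,\sigma},
\end{equation}
where the last term is present only for even $j$. Moreover $Q(\psi)=\sum_{j,\sigma}\|\Omega_{j,\sigma}\|^2$.

For the standard inner product $\|\beta_{ab}\|\leq2$. On alternating tensors $\beta_{aa}$ is multiplication by $2$, when both sides are viewed inside $V^{\otimes2a}$.

\subsection{Factors of small degree are rare}
\begin{prop}\label{prop:rare}
Suppose the norm on each $L_j$ is within a factor $\Theta$ of the standard one. Let $\psi$ be a unit chain of degree $i$ with $Q(\psi)\leq Ni$. Then
\[
\E s\leq C\,i^{\,1-2^{-m}},
\]
where $C$ depends only on $k$, $\Theta$ and $N$.
\end{prop}
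\begin{proof}
Let $a\leq m$, so that $2a\leq k$. As $\beta_{aa}$ is bounded below on alternating tensors, \eqref{eq:Omega} gives
\[
\|D_{aa,\sigma}\|^2\leq C\Big(\|\Omega_{2a,\sigma}\|^2+\sum_{a'<a}\|D_{a',2a-a',\sigma}\|^2\Big).
\]
Sum over $\sigma$, and use \eqref{eq:D} together with $\nu_j\leq i$. This yields
\[
(\E\nu_a)^2\leq\E\nu_a^2\leq Ci\Big(1+\sum_{a'<a}\E\nu_{a'}\Big).
\]
By induction on $a$ we get $\E\nu_a\leq Ci^{1-2^{-a}}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(3)]
Use the standard inner product, and let $\psi$ be a unit harmonic chain of degree $i$ and weight $w$. The norm of $g$ is at most $2k$, so $Q(\psi)\leq G(\psi)\leq2ki$. By \eqref{eq:excess} we have $(m+1)i-w\leq m\,\E s$, and Proposition \ref{prop:rare} applies.
\end{proof}

\section{The exact lower bound}\label{sec:sharp}
In this section $k\neq2,4$. We prove that $H_i(\nil)_w=0$ for $w<(m+1)i-\delta_k$ and large $i$, which completes the proof of Theorem \ref{thm:main}.

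\subsection{Bracketing against three factors}
The bracket $L_a\otimes L_b\to L_{a+b}$ usually has a kernel. The next lemma shows that the kernel disappears when several interchangeable factors from $L_b$ are present.

\begin{lem}\label{lem:three}
Let $1\leq a<b$. There is $\eta>0$, independent of $V$, such that for the standard norms
\[
\|(\beta_{ab}\otimes1\otimes1)T\|^2\geq\eta\|T\|^2\qquad\text{for all } T\in L_a\otimes\Lambda^3L_b\subseteq L_a\otimes L_b^{\otimes3}.
\]
\end{lem}
\begin{proof}
By \S\ref{sec:uniform} it suffices to prove injectivity. Let $T\in V^{\otimes(a+3b)}$ lie in the kernel. Divide the tensor positions into consecutive intervals $X,Y_1,Y_2,Y_3$ of lengths $a,b,b,b$. Since $[x,y]=xy-yx$, the tensor $T$ is fixed by the cyclic shift by $a$ of the positions $X\cup Y_1$. Since $T$ is alternating, it is also fixed by the corresponding shifts of $X\cup Y_2$ and $X\cup Y_3$.

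Let $r=\gcd(a,b)$, and cut the positions into consecutive \emph{syllables} of length $r$. Then $X$ consists of $a'=a/r$ syllables $x_1,\ldots,x_{a'}$, and $Y_j$ consists of $b'=b/r\geq2$ syllables $y_{j,1},\ldots,y_{j,b'}$. As $a'$ is prime to $a'+b'$, a power of the $j$-th shift is the cycle
\[
\theta_j=(x_1\ \cdots\ x_{a'}\ y_{j,1}\ \cdots\ y_{j,b'}).
\]
So $T$ is fixed by $\theta_3$ and by
\[
\theta=\theta_2^{-1}\theta_1=(x_{a'}\ y_{1,1}\ \cdots\ y_{1,b'}\ y_{2,b'}\ \cdots\ y_{2,1}).
\]
The supports of $\theta$ and $\theta_3$ meet only in $x_{a'}$. Their commutator is therefore a $3$-cycle on $\{x_{a'},\theta x_{a'},y_{3,1}\}$. Its conjugates by powers of $\theta$ are $3$-cycles on $y_{3,1}$ and two consecutive points of $\theta$. These generate the alternating group on the support of $\theta$ together with $y_{3,1}$. Hence $T$ is fixed by every even permutation of the syllables of $Y_1\cup Y_2$.

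If $b'=2$, exchanging $Y_1$ with $Y_2$ is such a permutation, so $T=-T$. If $b'\geq3$, rotating $Y_1$ by two syllables is such a permutation. It is a nontrivial power of the cyclic shift of $Y_1$, so $T=0$ by Klyachko's theorem.
\end{proof}

The inequality persists after tensoring with any Euclidean space. So it applies to $D_{ab,\sigma}$ whenever $\sigma+a+b$ has at least three factors of degree $b$. From now on $\eta$ denotes a constant that works for $b=m+1$ and all $a\leq m$.

\subsection{Adapted inner products}
For even $k=2m\geq6$ let $P=[L_m,L_m]\cong\Lambda^2L_m$, a central subspace of $\nil$.

\begin{lem}\label{lem:split}
If $m\geq3$, then $P\cap[L_{m-1},L_{m+1}]=0$.
\end{lem}
\begin{proof}
The subalgebra $L_{\geq m-1}$ is free on homogeneous generators. Since $m<2(m-1)$, the space $L_m$ is spanned by generators. Grade the subalgebra by the number of generators of degree $m$. Then $P$ has grade two. Both $L_{m-1}$ and $L_{m+1}$ have grade zero, because $m+1<2m-1$.
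\end{proof}

We may therefore choose a natural complement $P'$ to $P$ in $L_k$ which contains $[L_{m-1},L_{m+1}]$.

\begin{defi}
Let $A\geq1$. For odd $k$, the \emph{large} summands of $\nil$ are $L_{m+2},\ldots,L_k$. For even $k$, they are $L_{m+2},\ldots,L_{k-1}$ and $P'$.

The \emph{adapted inner product} is defined as follows. The summands $L_1,\ldots,L_{m+1}$, the large summands, and (for even $k$) $P$ are declared orthogonal. The first kind keep their standard norm, and the large ones get $A$ times their standard norm. The space $P$ gets the norm for which $\Lambda^2L_m\to P$ is an isometry, which is $1/\sqrt2$ times the standard one.
\end{defi}

Below, $C_0$ denotes constants depending only on $k$, and $C_A$ denotes constants depending only on $k$ and $A$. Their values may change from line to line. We write $o(i)$ for quantities bounded by $C_Ai^{1-2^{-m}}$. By \S\ref{sec:uniform} the adapted norms are within a factor $C_A$ of the standard ones, so Proposition \ref{prop:rare} is available.

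For even $k$, split the structure constants as $c=c'+c^P$, where $c^P$ consists of the $c_{uv}^z$ with $e_z\in P$. The operators built from $c'$ and from $c^P$ are marked by a prime and by the letter $P$ respectively. For odd $k$ put $c'=c$. In both cases $g'$ has norm at most $C_0$ on $L_1,\ldots,L_{m+1}$ and at most $C_0A^2$ on the large summands. By \eqref{eq:few}, every unit chain of degree $i$ and weight at most $(m+1)i$ satisfies
\begin{equation}\label{eq:Gprime}
G'(\psi)\leq C_0(i+A^2\,\E s).
\end{equation}

Call a degree $a$ \emph{short} if $a+m+1\leq k$, and let $x(\nu)$ be the number of factors of short degree. Thus $x=s$ for odd $k$, and $x=s-\nu_m$ for even $k$.

\begin{prop}[\textbf{Short factors}]\label{prop:short}
Every unit chain $\psi$ of degree $i$ and weight at most $(m+1)i$ satisfies
\[
\eta A^2\,i\,\Pr(x\geq1)\leq2Q'(\psi)+C_A(1+\E s).
\]
\end{prop}
\begin{proof}
Fix a short degree $a$ and put $j=a+m+1$. Let $\Omega'_{j,\sigma}$ equal $\Omega_{j,\sigma}$, except that for even $k$ and $j=k$ we take its component in $P'$. In \eqref{eq:Omega} this projection keeps the term of the pair $(a,m+1)$ and removes that of $(m,m)$. In every other remaining pair $a'\leq b'$, the degree $a'$ is short and $b'\neq m+1$.

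Put $\nu=\sigma+a+(m+1)$. The bracket $\beta_{a,m+1}$ takes values in a large summand. If $\nu_{m+1}\geq3$, then Lemma \ref{lem:three} and \eqref{eq:D} give
\[
\eta A^2\,\nu_a\nu_{m+1}\Pr(\nu)\leq2\|\Omega'_{j,\sigma}\|^2+C_A\sum_{(a',b')}\tilde\nu_{a'}\tilde\nu_{b'}\Pr(\tilde\nu),
\]
where the sum is over the other pairs and $\tilde\nu=\sigma+a'+b'$. Here
\[
\tilde\nu_{a'}\leq x(\sigma)+2\leq2x(\nu),\qquad\tilde\nu_{b'}\leq(m+1)s(\tilde\nu),
\]
the second inequality by \eqref{eq:few}. Divide by $x(\nu)\geq1$ and sum over $a$ and $\sigma$. The sum of $\nu_a/x(\nu)$ over short $a$ is $1$, and each $\tilde\nu$ occurs a bounded number of times. Hence
\[
\eta A^2\,\E\big[\nu_{m+1}\mathbf{1}_{\{x\geq1,\ \nu_{m+1}\geq3\}}\big]\leq2Q'(\psi)+C_A\,\E s.
\]
By \eqref{eq:few}, the expectation on the left is at least $i\Pr(x\geq1)-2-(m+1)\E s$.
\end{proof}

\subsection{Odd nilpotency class}
\begin{proof}[Proof of Theorem \ref{thm:main}(2) for odd $k$]
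Suppose $H_i(\nil)_w\neq0$ with $w<(m+1)i$, and let $\psi$ be a unit harmonic chain for the adapted inner product. Lemma \ref{lem:bochner} and \eqref{eq:Gprime} give $Q(\psi)\leq C_Ai$. Hence $\E s=o(i)$ by Proposition \ref{prop:rare}. A second use of \eqref{eq:Gprime} gives $Q(\psi)\leq C_0i+o(i)$.

By \eqref{eq:excess}, every profile of $\psi$ has $x=s\geq1$. Proposition \ref{prop:short} now reads
\[
\eta A^2i\leq C_0i+o(i).
\]
Fix $A$ with $\eta A^2>C_0$. The inequality then fails for all large $i$, uniformly in $V$ and $w$.
\end{proof}

\subsection{Even nilpotency class}
Let $k=2m\geq6$. A profile of weight at most $(m+1)i-2$ need not contain a short factor, since it may contain several factors of degree $m$ instead. Their brackets can contribute as little as $O(1)$ to $Q$, whereas $G$ is of order $i$. To detect them we amplify the part of the differential that lands in $P$.

Refine profiles by counting factors from $P$ and from $P'$ separately, and let $q$ be the number of factors from $P$. Write $\psi=\sum_q\psi_q$ accordingly. As $P$ is central, the operators $\partial'$, $\rho'_u$, $\gamma'_{uv}$ and all $\omega_z$ preserve $q$. The operators $\partial_P$ and $\rho^P_u$ raise it by one, and $\gamma^P_{uv}$ lowers it by one.

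Given $\tau_0\geq\tau_1\geq\cdots>0$, put $t_q=\sqrt{\tau_{q+1}}$ and define
\[
\partial_\tau\psi=\sum_q(\partial'+t_q\partial_P)\psi_q .
\]
This differential is conjugate to $\partial$, by the map that multiplies $\psi_q$ by $t_0\cdots t_{q-1}$. So it computes the same homology.

\begin{lem}[\textbf{Weighted Bochner inequality}]\label{lem:weighted}
If $\partial_\tau\psi=\partial_\tau^*\psi=0$, then
\[
Q'(\psi)+\sum_q\big(\tau_q-(q+1)(\tau_q-\tau_{q+1})\big)Q_P(\psi_q)\leq11\,G'(\psi)+\tfrac{11}{10}\sum_q\tau_q\,G_P(\psi_q).
\]
\end{lem}
\begin{proof}
Apply Lemma \ref{lem:bochner} to the constants $c'+tc^P$. Compare powers of $t$, and separate terms by their effect on $q$. This gives the Bochner identities for $\Delta'=\partial'^*\partial'+\partial'\partial'^*$ and $\Delta_P=\partial_P^*\partial_P+\partial_P\partial_P^*$, together with the mixed identity
\[
\partial_P^*\partial'+\partial'\partial_P^*=\sum_u\rho'_u\rho_u^{P*}-\tfrac12\sum_{u,v}\gamma_{uv}'^*\gamma^P_{uv}.
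\]
Expanding the equation $\|\partial_\tau\psi\|^2+\|\partial_\tau^*\psi\|^2=0$ gives
\begin{align*}
0={}&\Delta'(\psi)+\sum_q\tau_q\Delta_P(\psi_q)-\sum_q(\tau_q-\tau_{q+1})\|\partial_P\psi_q\|^2\\
&+2\sum_qt_q\big\langle(\partial_P^*\partial'+\partial'\partial_P^*)\psi_{q+1},\psi_q\big\rangle .
\end{align*}
Substitute the three identities and complete the squares:
\begin{align*}
0={}&Q'(\psi)+\sum_q\tau_qQ_P(\psi_q)-\sum_q(\tau_q-\tau_{q+1})\|\partial_P\psi_q\|^2\\
&+\sum_{q,u}\|\rho_u'^*\psi_q+t_q\rho_u^{P*}\psi_{q+1}\|^2-\tfrac12\sum_{q,u,v}\|\gamma'_{uv}\psi_q+t_q\gamma^P_{uv}\psi_{q+1}\|^2 .
\end{align*}
The wedge product $P\otimes\Lambda^qP\to\Lambda^{q+1}P$ has norm at most $\sqrt{q+1}$, so $\|\partial_P\psi_q\|^2\leq(q+1)Q_P(\psi_q)$. Discard the sum involving $\rho$, which is nonnegative. Bound the last sum using $\|y+z\|^2\leq11\|y\|^2+\frac{11}{10}\|z\|^2$.
\end{proof}

\begin{lem}[\textbf{Factors of degree $m$}]\label{lem:middle}
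Every unit chain $\psi$ of degree $i$ and weight at most $(m+1)i-2$ satisfies
\[
\sum_q\frac{Q_P(\psi_q)}{(q+1)(q+2)}\geq\frac9{10}\,\E\Big[\frac{2q+1}{q+2}\,\mathbf{1}_{\{x=0\}}\Big]-\frac{C_0}{A^2}.
\]
\end{lem}
\begin{proof}
Let $\nu$ be a refined profile of the given degree and weight, with $x(\nu)=0$. Let $d=\nu_m$, and let $\ell$ be the number of factors from large summands. The equality in \eqref{eq:excess} gives
\[
d\geq2+\ell+(m-1)q\geq2+\ell+2q .
\]
In particular $\nu=\sigma+m+m$ for a unique refined profile $\sigma$. The component of $\sum_ze_z\otimes\omega_z\psi$ in $P\otimes\Lambda_\sigma$ is
\[
\Omega^P_\sigma=\tfrac12\beta_{mm}D_{mm,\sigma}+\sum_{a\leq m-2}\beta^P_{a,k-a}D_{a,k-a,\sigma},
\]
where $\beta^P$ is the bracket followed by projection to $P$. The pair $(m-1,m+1)$ is absent by the choice of $P'$.

The first term has squared norm $\binom d2\Pr(\nu)$. For $a\leq m-2$ the summand $L_{k-a}$ is large, so
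\begin{equation}\label{eq:betaP}
\|\beta^P_{a,k-a}\|\leq C_0/A .
\end{equation}
The profile $\nu^a=\sigma+a+(k-a)$ has one factor of degree $a$, and at most $\ell+1\leq\binom d2$ factors of degree $k-a$. From \eqref{eq:D} and $\|y+z\|^2\geq\frac9{10}\|y\|^2-9\|z\|^2$ we get
\[
\binom d2^{-1}\|\Omega^P_\sigma\|^2\geq\frac9{10}\Pr(\nu)-\frac{C_0}{A^2}\sum_a\Pr(\nu^a).
\]
Since $\binom d2\geq(q+1)(2q+1)$, it follows that
\[
\frac{\|\Omega^P_\sigma\|^2}{(q+1)(q+2)}\geq\frac{2q+1}{q+2}\Big(\frac9{10}\Pr(\nu)-\frac{C_0}{A^2}\sum_a\Pr(\nu^a)\Big).
\]
Now $Q_P(\psi_q)$ is the sum of $\|\Omega^P_\sigma\|^2$ over all $\sigma$ with $q$ factors from $P$. Summing the last inequality over $\nu$ proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(2) for even $k\geq6$]
Suppose $H_i(\nil)_w\neq0$ with $w\leq(m+1)i-2$. Use the adapted inner product and the sequence
\[
\tau_q=1+\frac{Ai}{q+1},\qquad\text{for which}\qquad\tau_q-(q+1)(\tau_q-\tau_{q+1})=1+\frac{Ai}{(q+1)(q+2)}.
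\]
Let $\psi$ be a unit chain of degree $i$ and weight $w$ which is harmonic for $\partial_\tau$.

The pair $(m,m)$ contributes the identity to the operator $g_P$ on $P$. By \eqref{eq:betaP} the other pairs contribute at most $C_0/A^2$. Taking $A$ large, we may assume that $\frac{11}{10}G_P(\psi_q)\leq\frac65\,q\,\|\psi_q\|^2$. Combine this with Lemma \ref{lem:weighted}, with \eqref{eq:Gprime}, and with the bound $q\leq ms$ from \eqref{eq:few}. We obtain
\begin{equation}\label{eq:final}
Q(\psi)+Ai\sum_q\frac{Q_P(\psi_q)}{(q+1)(q+2)}\leq C_0i+C_A\,\E s+\frac65\,Ai\;\E\Big[\frac q{q+1}\Big].
\end{equation}
In particular $Q(\psi)\leq C_Ai$, so $\E s=o(i)$ by Proposition \ref{prop:rare}.

Now bound the two terms on the left of \eqref{eq:final} from below, by Proposition \ref{prop:short} and Lemma \ref{lem:middle} respectively. For all $q\geq0$,
\[
\frac9{10}\cdot\frac{2q+1}{q+2}-\frac65\cdot\frac q{q+1}=\frac3{10}\Big(1+\frac{(q-1)^2}{(q+1)(q+2)}\Big)\geq\frac3{10}.
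\]
Therefore
\[
\Big(\frac{\eta A^2}2-\frac{6A}5\Big)\,i\,\Pr(x\geq1)+\frac{3A}{10}\,i\,\Pr(x=0)\leq C_0i+o(i).
\]
Fix $A$ so large that both $\frac{\eta A^2}2-\frac{6A}5$ and $\frac{3A}{10}$ exceed $C_0$. The inequality then fails for all large $i$, uniformly in $V$ and $w$.
\end{proof}

\section{Remaining cases}\label{sec:questions}
The argument for even $k$ breaks down in class four, where Lemma \ref{lem:split} is false: one has $[L_2,L_2]\subseteq L_4=[L_1,L_3]$. Brackets of two factors of degree two can then cancel against brackets of degrees one and three. In this case Theorem \ref{thm:main} gives only
\[
3i-Ci^{3/4}\leq\min W_4(i)\leq3i-1 .
\]

\begin{question}
Is $3i-\min W_4(i)$ bounded, and if so, is it eventually constant?
\end{question}

The constants in \S\ref{sec:sharp} are effectively computable, but we have not estimated the degree from which Theorem \ref{thm:main}(2) holds. For odd $k$, Proposition \ref{prop:apriori} confines the exceptions below that degree to odd $i$ and to the $m$ weights $(m+1)i-m,\ldots,(m+1)i-1$.

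\begin{question}
For $k\neq2,4$, what is the largest $i$ with $W_k(i)\neq I_k(i)$?
\end{question}

\begin{thebibliography}{Mac95}
\bibitem[Bou92]{Bou92} S. Bouc, \emph{Homologie de certains ensembles de $2$-sous-groupes des groupes sym\'etriques}, J. Algebra 150 (1992), 158--186.
\bibitem[CF13]{CF13} T. Church and B. Farb, \emph{Representation theory and homological stability}, Adv. Math. 245 (2013), 250--314.
\bibitem[DW02]{DW02} X. Dong and M. L. Wachs, \emph{Combinatorial Laplacian of the matching complex}, Electron. J. Combin. 9 (2002), R17.
\bibitem[FGT08]{FGT08} S. Fishel, I. Grojnowski and C. Teleman, \emph{The strong Macdonald conjecture and Hodge theory on the loop Grassmannian}, Ann. of Math. 168 (2008), 175--220.
\bibitem[Gar73]{Gar73} H. Garland, \emph{$p$-adic curvature and the cohomology of discrete subgroups of $p$-adic groups}, Ann. of Math. 97 (1973), 375--423.
\bibitem[Get99]{Get99} E. Getzler, \emph{The homology groups of some two-step nilpotent Lie algebras associated to symplectic vector spaces}, arXiv:math/9903147.
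\bibitem[Gru60]{Gru60} K. W. Gruenberg, \emph{Resolutions by relations}, J. London Math. Soc. 35 (1960), 481--494.
\bibitem[IO01]{IO01} K. Igusa and K. E. Orr, \emph{Links, pictures and the homology of nilpotent groups}, Topology 40 (2001), 1125--1166.
\bibitem[Jon08]{Jon08} J. Jonsson, \emph{Simplicial complexes of graphs}, Lecture Notes in Math. 1928, Springer, 2008.
\bibitem[JW88]{JW88} T. J\'ozefiak and J. Weyman, \emph{Representation-theoretic interpretation of a formula of D. E. Littlewood}, Math. Proc. Cambridge Philos. Soc. 103 (1988), 193--196.
\bibitem[Kly74]{Kly74} A. A. Klyachko, \emph{Lie elements in the tensor algebra}, Siberian Math. J. 15 (1974), 914--920.
\bibitem[Kos61]{Kos61} B. Kostant, \emph{Lie algebra cohomology and the generalized Borel--Weil theorem}, Ann. of Math. 74 (1961), 329--387.
\bibitem[Mac95]{Mac95} I. G. Macdonald, \emph{Symmetric functions and Hall polynomials}, 2nd ed., Oxford University Press, 1995.
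\bibitem[Nom54]{Nom54} K. Nomizu, \emph{On the cohomology of compact homogeneous spaces of nilpotent Lie groups}, Ann. of Math. 59 (1954), 531--538.
\bibitem[Reu93]{Reu93} C. Reutenauer, \emph{Free Lie algebras}, Oxford University Press, 1993.
\bibitem[Sig96]{Sig96} S. Sigg, \emph{Laplacian and homology of free two-step nilpotent Lie algebras}, J. Algebra 185 (1996), 144--161.
\bibitem[Sun01]{Sun01} S. Sundaram, \emph{On the topology of two partition posets with forbidden block sizes}, J. Pure Appl. Algebra 155 (2001), 271--304.
\bibitem[Tir02]{Tir02} P. Tirao, \emph{On the homology of free nilpotent Lie algebras}, J. Lie Theory 12 (2002), 309--323.
\bibitem[Wac98]{Wac98} M. L. Wachs, \emph{On the (co)homology of the partition lattice and the free Lie algebra}, Discrete Math. 193 (1998), 287--319.
\bibitem[Wit82]{Wit82} E. Witten, \emph{Supersymmetry and Morse theory}, J. Differential Geom. 17 (1982), 661--692.
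\end{thebibliography}

\end{document}
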